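\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ctens}{\mathbin{\widehat\otimes}}

\title[Locally compact subgroups of infinite-dimensional Lie groups]{Direct products and locally compact subgroups in infinite-dimensional Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

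\begin{document}

\begin{abstract}
A subset of a topological group is {\em thin\/} if the inner automorphisms defined by its elements are equicontinuous. We prove that: (1) a topological group covered by countably many open thin sets is a topological subgroup of a Lie group that is regular in the sense of Milnor; this applies to all $\sigma$-compact locally compact groups and to all abelian topological groups; (2) some regular Lie group, diffeomorphic to a nuclear Fr\'echet space with a continuous norm, contains every compact metrizable group and has a continuous nowhere differentiable one-parameter subgroup; (3) a Lie group modelled on a Fr\'echet space with a dominating norm has neither small subgroups nor such one-parameter subgroups. In particular, a compact subgroup of a Lie group need not be a Lie group, and a Lie group can have small torsion subgroups. This settles two problems of Neeb.
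\end{abstract}

\maketitle

We write $\N=\{0,1,2,\dots\}$ and $I=[0,1]$. The symbol $\ctens$ denotes the completed projective tensor product; standard facts about tensor products and nuclear spaces can be found in \cite{Treves}.

A map between open subsets of locally convex spaces is {\em smooth\/} if it is continuous and its iterated directional derivatives exist and are jointly continuous. A {\em Lie group\/} is a smooth manifold modelled on a locally convex space, together with a group structure whose operations are smooth \cite{Milnor,Neeb}. A Lie group $L$ with Lie algebra $\mathfrak l$ is {\em regular\/} if each $\zeta\in C^\infty(I,\mathfrak l)$ is the left logarithmic derivative of a smooth curve $c:I\to L$ with $c(0)=1$, and $c(1)$ depends smoothly on $\zeta$. A {\em global chart\/} is a diffeomorphism of $L$ onto a complete locally convex space.

A topological group has {\em small (torsion) subgroups\/} if each neighbourhood of $1$ contains a non-trivial (torsion) subgroup. Groups without small subgroups are called {\em NSS}.

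For an associative algebra $B$, we let $B^+=\R1\oplus B$, and $\Gamma(B)$ is the group of those invertible elements of $B^+$ that lie in $1+B$. The group of units of a unital algebra $A$ is $A^\times$. For topological algebras, both groups carry the topology induced by $g\mapsto(g,g^{-1})$.

{\bf Vector spaces and algebras are real, and topological groups are Hausdorff.}

\section{Introduction}

By the solution of Hilbert's fifth problem, a locally compact group is a finite-dimensional Lie group exactly when it is NSS \cite{MZ}. Banach--Lie groups are NSS, so their locally compact subgroups are Lie groups. General Lie groups need not be NSS, as the additive group $\R^\N$ shows. Its small subgroups are harmless, however, since none of them is compact or torsion. This paper is concerned with the following problem.

\begin{problem}\label{problem}
Let $L$ be a Lie group.
\begin{itemize}
\item[(i)] Is every locally compact subgroup of $L$ a finite-dimensional Lie group?
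\item[(ii)] Does $L$ have a neighbourhood of $1$ containing no non-trivial torsion subgroup?
\item[(iii)] Is $L$ an NSS group, provided that its model space has a continuous norm?
\end{itemize}
\end{problem}

Items (i) and (ii) are the locally compact subgroup problem and the small torsion subgroup problem of Neeb; see \cite{Neeb} and the introduction of \cite{GlNSS}. Item (iii) is the natural test case for the problem, also raised in \cite{Neeb}, of recognizing small subgroups from the Lie algebra.

The earlier results known to us are all positive. Omori proved that strong ILB--Lie groups, among them the diffeomorphism groups of compact manifolds, are NSS \cite{Omori}. Gl\"ockner did the same for countable direct limits of finite-dimensional Lie groups \cite{GlNSS}. Item (i) has a positive answer when the exponential function of $L$ is a local diffeomorphism at $0$; see \cite[Section IV]{Neeb}.

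We answer all three items in the negative, and the counterexamples are regular. In fact, being a subgroup of a regular Lie group places no restriction at all on a $\sigma$-compact locally compact group, or on an abelian topological group (Theorem \ref{main} and Corollary \ref{classes}).

Problem \ref{problem} is related to the work of Dikranjan, Shakhmatov and Sp\v{e}v\'ak \cite{DSS}. They call a subset of an abelian topological group {\em absolutely Cauchy summable\/} if its tails, that is, its cofinite subsets, generate arbitrarily small subgroups. Splitting a sum into a finite head and a small tail, they show that this property is equivalent to continuity of the {\em Kalton map}, which is defined on the direct sum of the corresponding cyclic groups \cite[Theorem 3.5]{DSS}. They deduce that a complete metric abelian torsion group has small subgroups only if it contains an infinite product of finite groups, and that a Fr\'echet space has small subgroups only if it contains $\R^\N$ \cite[Theorems 8.1, 8.5 and 11.1]{DSS}. This suggests looking for an infinite product of finite groups inside a Lie group. The difficulty is that an entire tail must then fit into a single chart.

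We overcome it in two steps. The first step is linear. In Section \ref{sec:moderate} we introduce {\em moderate algebras}, in which linear differential equations can always be solved, although the group of units need not be open. In Section \ref{sec:groups} we embed topological groups into the groups of units of such algebras. The model case, Proposition \ref{compact:algebra}, is obtained directly by making tails small.

The second step supplies the chart. In Section \ref{sec:contraction} we enlarge a moderate algebra to an algebra $B$ for which $\Gamma(B)$ has an explicit smooth contraction. In Section \ref{sec:chart} we find a space $E$ of summable sequences such that $\Gamma(B)\times E$ is a regular Lie group diffeomorphic to $E$. The chart is made of successive differences, a non-commutative relative of the change of basis in \cite[Example 9.4]{DSS}, and its smoothness comes from a splitting into head and tail.

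The applications are collected in Section \ref{sec:applications}. In Section \ref{sec:DN} we show that Problem \ref{problem} does have a positive answer when the model space is a Fr\'echet space with a dominating norm.

\section{Moderate algebras and linear differential equations}\label{sec:moderate}

\begin{definition}
An associative algebra with a complete Hausdorff locally convex topology is {\em moderate\/} provided that for every continuous seminorm $p$ there is a continuous seminorm $q$ such that
\begin{equation}\label{moderate}
p(x_1\cdots x_n)\le\sqrt{n!}\;q(x_1)\cdots q(x_n)\quad\text{for all }n\ge1\text{ and all }x_1,\dots,x_n.
\end{equation}
\end{definition}

The case $n=2$ says that multiplication is continuous. It suffices to check \eqref{moderate} for $p$ in a directed family of seminorms defining the topology. Without the factor $\sqrt{n!}$, this is essentially the condition used by Gl\"ockner and Neeb \cite{GN} to prove regularity of open unit groups.

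\begin{lemma}\label{permanence}
The following algebras are moderate:
\begin{itemize}
\item[(i)] the Hausdorff completion of a locally convex algebra that satisfies \eqref{moderate};
\item[(ii)] the quotient of a moderate Fr\'echet algebra by a closed ideal;
\item[(iii)] $D\ctens A$, where $A$ is moderate and $D$ is a Fr\'echet algebra whose topology is given by submultiplicative seminorms.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) follows by continuity, and (ii) by taking infima over cosets. For (iii), let $\nu$ be a continuous submultiplicative seminorm on $D$, and let $p,q$ satisfy \eqref{moderate} on $A$. Multiplying out finite sums $x_i=\sum_jd_{ij}\otimes a_{ij}$, we get
$$
(\nu\otimes p)(x_1\cdots x_n)\le\sqrt{n!}\,\prod_{i=1}^n\sum_j\nu(d_{ij})q(a_{ij}).
$$
Hence $\nu\otimes p$ and $\nu\otimes q$ satisfy \eqref{moderate}, and (i) applies.
\end{proof}

The next proof uses the classical Picard iteration, as in \cite{GN}.

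\begin{proposition}\label{evolution}
Let $B$ be a moderate algebra and $P=C^\infty(I,B)$. For every $\xi\in P$ there is a unique smooth curve $\gamma_\xi:I\to1+B$ with $\gamma_\xi'=\gamma_\xi\xi$ and $\gamma_\xi(0)=1$. Its values belong to $\Gamma(B)$, and the maps $\xi\mapsto\gamma_\xi$ and $\xi\mapsto\gamma_\xi^{-1}$ from $P$ to $C^\infty(I,B^+)$ are smooth.
\end{proposition}

\begin{proof}
For a continuous seminorm $p$ on $B$, put $p_m(\xi)=\max_{i\le m}\sup_tp(\xi^{(i)}(t))$. Let $\Lambda_0=1$ and
$$
\Lambda_n(\xi_1,\dots,\xi_n)(t)=\int_{0\le t_1\le\dots\le t_n\le t}\xi_1(t_1)\cdots\xi_n(t_n)\,dt_1\cdots dt_n .
$$
The derivative of this curve is $\Lambda_{n-1}(\xi_1,\dots,\xi_{n-1})\xi_n$. Therefore, each of its derivatives of order at most $m$ is a sum of at most $m!$ terms of the form
$$
\Lambda_{n-j}(\xi_1,\dots,\xi_{n-j})\,\xi_{n-j+1}^{(i_1)}\cdots\xi_n^{(i_j)},\qquad j\le\min(m,n),\quad i_1,\dots,i_j\le m .
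$$
Such a term is an integral of a product of $n$ factors over a simplex of volume at most $1/(n-j)!\le n^m/n!$. With $q$ as in \eqref{moderate}, we obtain
$$
p_m\bigl(\Lambda_n(\xi_1,\dots,\xi_n)\bigr)\le c_n\,q_m(\xi_1)\cdots q_m(\xi_n),\qquad c_n=\frac{m!\,n^m}{\sqrt{n!}}\quad(n\ge1).
$$
Now $\sum_nn^kc_nR^n<\infty$ for all $k$ and $R$. Thus the series $\gamma_\xi=\sum_{n\ge0}\Lambda_n(\xi,\dots,\xi)$, and all series obtained from it by termwise directional differentiation in $\xi$, converge with respect to $p_m$ uniformly on $q_m$-bounded sets. Every point has a $q_m$-bounded neighbourhood, so $\xi\mapsto\gamma_\xi$ is well defined and smooth. Clearly $\gamma_\xi'=\gamma_\xi\xi$ and $\gamma_\xi(0)=1$.

The same argument for the opposite algebra gives a curve $\bar\gamma_\xi$, depending smoothly on $\xi$, with $\bar\gamma_\xi'=-\xi\bar\gamma_\xi$ and $\bar\gamma_\xi(0)=1$. If $\gamma$ is any solution of $\gamma'=\gamma\xi$, $\gamma(0)=1$, then $(\gamma\bar\gamma_\xi)'=0$, so $\gamma\bar\gamma_\xi=1$. The curve $u=\bar\gamma_\xi\gamma-1$ satisfies $u'=u\xi-\xi u$ and $u(0)=0$. Iterating the corresponding integral equation $n$ times yields
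$$
p_0(u)\le\frac{2^n\sqrt{(n+1)!}}{n!}\,q_0(u)\,q_0(\xi)^n .
$$
Letting $n\to\infty$, we get $u=0$. So $\gamma$ is the pointwise inverse of $\bar\gamma_\xi$, which proves the remaining assertions.
\end{proof}

\begin{corollary}\label{path:group}
The formula $\xi*\eta=\gamma_\eta^{-1}\xi\gamma_\eta+\eta$ makes $P$ a group with identity $0$ and smooth operations, and $\xi\mapsto\gamma_\xi(1)$ is a homomorphism from $(P,*)$ to $\Gamma(B)$.
\end{corollary}

\begin{proof}
The map $\xi\mapsto\gamma_\xi$ is injective. Differentiation and uniqueness show that it sends $\xi*\eta$ to $\gamma_\xi\gamma_\eta$, and $-\gamma_\xi\xi\gamma_\xi^{-1}$ to $\gamma_\xi^{-1}$. Smoothness follows from Proposition \ref{evolution}, because pointwise multiplication in $C^\infty(I,B^+)$ is continuous and bilinear.
\end{proof}

\section{Topological groups inside moderate algebras}\label{sec:groups}

The group of units of a Banach algebra is NSS. The following function lets us use the factor $\sqrt{n!}$ in \eqref{moderate} to escape this restriction. Put
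$$
\omega(0)=0,\qquad\omega(t)=\bigl(1+\log(1/t)\bigr)^{-1/2}\ \text{ for }0<t\le1,\qquad\omega(t)=1\ \text{ for }t\ge1 .
$$
We write $\omega^{\circ k}$ for its $k$-th iterate.

\begin{lemma}\label{omega}
The function $\omega$ is continuous, non-decreasing and subadditive, and $\omega(\lambda t)\le\lambda\omega(t)$ for $\lambda\ge1$. For $t\in I$ and $n\ge1$,
\begin{equation}\label{omega:ineq}
\sqrt t\le\omega(t)\qquad\text{and}\qquad t\le2\sqrt{n!}\,\omega(t)^n .
\end{equation}
\end{lemma}

\begin{proof}
Write $t=e^{-x}$ with $x\ge0$. Since $e^x(1+x)^{-1/2}$ increases with $x$, the ratio $\omega(t)/t$ is non-increasing on $(0,\infty)$. This gives the first sentence. The inequalities \eqref{omega:ineq} follow from $1+x\le e^x$ and $(1+x)^n\le n!\,e^{1+x}$.
\end{proof}

We begin with a direct product.

\begin{proposition}\label{compact:algebra}
There is a unital moderate nuclear Fr\'echet algebra $A$ with a continuous norm such that:
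\begin{itemize}
\item[(i)] $A^\times$ contains $K=\prod_{n\ge1}O(n)$ as a topological subgroup;
\item[(ii)] some continuous homomorphism $\R\to K$ is not differentiable at $0$ as a curve in $A$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $\varepsilon_n\in(0,1)$ so small that the numbers $\varepsilon_{n,k}=\omega^{\circ k}(\varepsilon_n)$, which increase with $k$, satisfy $\varepsilon_{n,n}\le4^{-n}$. Give $M_n(\R)$ the operator norm, and let
$$
A=\Bigl\{x\in\prod_{n\ge1}M_n(\R):\ p_k(x)=\sum_n\varepsilon_{n,k}\|x_n\|<\infty\ \text{ for all }k\in\N\Bigr\}.
$$
The norms $p_k$ make $A$ a Fr\'echet space, and $A$ contains all bounded sequences. By \eqref{omega:ineq}, for $x^1,\dots,x^m\in A$ we have
$$
p_k(x^1\cdots x^m)\le2\sqrt{m!}\,\sum_n\prod_{i=1}^m\varepsilon_{n,k+1}\|x^i_n\|\le\sqrt{m!}\,\prod_{i=1}^m2p_{k+1}(x^i).
$$
So $A$ is a unital moderate algebra. Moreover, $\varepsilon_{n,k}/\varepsilon_{n,k+1}\le\sqrt{\varepsilon_{n,k}}\le2^{-n}$ for $n\ge k$, and the identity map of $M_n(\R)$ has nuclear norm at most $n^2$. Hence $A$ is nuclear.

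(i) The argument resembles that for the Kalton map in \cite{DSS}. An element $g$ of the tail subgroup $\prod_{n>N}O(n)$ satisfies $p_k(g-1)\le2\sum_{n>N}\varepsilon_{n,k}$. Thus every neighbourhood of $1$ in $A^\times$ contains a tail subgroup. The inclusion $K\to A^\times$ is continuous on each finite head $\prod_{n\le N}O(n)$, so it is continuous. As $K$ is compact, it is an embedding.

(ii) Let $c_1(t)=1$. For $n\ge2$, let $c_n(t)\in O(n)$ rotate a fixed plane through the angle $t/\varepsilon_n$. The $n$-th coordinate of a derivative of $c=(c_n)$ at $0$ would have norm $1/\varepsilon_n$ for all $n\ge2$. No element of $A$ has this property.
\end{proof}

For groups that are not given as products, we weight the differences of group elements instead of the coordinates.

\begin{definition}
A subset $T$ of a topological group is {\em thin\/} if for every neighbourhood $U$ of $1$ there is a neighbourhood $V$ of $1$ with $tVt^{-1}\subseteq U$ for all $t\in T$. We call a topological group {\em $\sigma$-thin\/} if it is a union of countably many {\em open\/} thin sets.
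\end{definition}

\begin{example}\label{thin:examples}
\begin{itemize}
\item[(i)] Groups with a base of conjugation-invariant neighbourhoods of $1$ (SIN groups) are thin in themselves. In particular, abelian groups and compact groups are $\sigma$-thin.
\item[(ii)] Compact sets are thin, so $\sigma$-compact locally compact groups are $\sigma$-thin.
\item[(iii)] Banach--Lie groups are $\sigma$-thin. Indeed, the open sets $\{g:\|\mathrm{Ad}_g\|<n\}$ are thin, because $g\exp(x)g^{-1}=\exp(\mathrm{Ad}_gx)$.
\end{itemize}
\end{example}

The seminorms in the next proof are weighted versions of those of Arens and Eells \cite{AE}.

\begin{theorem}\label{group:algebra}
Every $\sigma$-thin group $G$ is a topological subgroup of $A^\times$ for some unital moderate algebra $A$. If $G$ is metrizable, then $A$ can be chosen to be a Fr\'echet algebra with a continuous norm, and separable if $G$ is separable.
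\end{theorem}

\begin{proof}
Finite unions and products of thin sets are thin. So we may write $G=\bigcup_{n\ge1}T_n$, where $1\in T_1\subseteq T_2\subseteq\cdots$ are open and thin. Replacing $T_n$ by $T_n\cap T_n^{-1}$, we make these sets symmetric. Define
$$
w(g)=\min\{2^{n_1+\dots+n_k}:k\ge0,\ g\in T_{n_1}\cdots T_{n_k}\}.
$$
Then $w\ge1=w(1)$, $w(g^{-1})=w(g)$, $w(gh)\le w(g)w(h)$, and $w\le2$ on $T_1$. Each set $\{w\le R\}$ is thin.

By a {\em pseudonorm\/} we mean a symmetric subadditive function $\ell:G\to I$ with $\ell(1)=0$. Let $\mathcal N$ be the directed family of all continuous pseudonorms such that
\begin{equation}\label{conj}
\ell(hgh^{-1})\le w(h)\ell(g)\quad\text{for all }g,h\in G.
\end{equation}
If $\ell_0$ is any continuous pseudonorm, then $\ell(g)=\sup_h\ell_0(hgh^{-1})/w(h)$ is a pseudonorm that dominates $\ell_0$ and satisfies \eqref{conj}. It is continuous at $1$, hence everywhere, because $\{w\le R\}$ is thin and the other $h$ contribute at most $1/R$. By the Birkhoff--Kakutani theorem, $\mathcal N$ therefore defines the topology of $G$. Lemma \ref{omega} shows that $\omega\circ\ell\in\mathcal N$ whenever $\ell\in\mathcal N$.

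Call an element $a$ of the group algebra $\R[G]$ an {\em atom\/} if $a=g$ or $a=g-h$, where $g,h\in G$ and $g\ne h$. Put $\varepsilon_\ell(a)=1$ in the first case and $\varepsilon_\ell(a)=\ell(g^{-1}h)$ in the second. Let $m(a)$ be the maximum of $w$ on the support of $a$. For $\ell\in\mathcal N$ and $r\in\N$, define a seminorm on $\R[G]$ by
$$
p_{\ell,r}(x)=\inf\Bigl\{\sum_i|t_i|\,\varepsilon_\ell(a_i)\,m(a_i)^r:\ x=\sum_it_ia_i\text{ is a finite linear combination of atoms}\Bigr\}.
$$
For an atom $a$ and $b,c\in G$, inequality \eqref{conj} gives
\begin{equation}\label{translate}
p_{\ell,r}(bac)\le w(c)\,\varepsilon_\ell(a)\,\bigl(w(b)m(a)w(c)\bigr)^r .
\end{equation}

Let $a_1,\dots,a_n$ be atoms, let $M=\prod_im(a_i)$, and choose $j$ for which $\varepsilon=\varepsilon_\ell(a_j)$ is smallest. Expanding every factor except $a_j$, we write $a_1\cdots a_n$ as a sum of at most $2^{n-1}$ terms $\pm ba_jc$ with $w(b)m(a_j)w(c)\le M$. By \eqref{translate} and \eqref{omega:ineq},
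$$
p_{\ell,r}(a_1\cdots a_n)\le2^{n-1}\varepsilon M^{r+1}\le2^n\sqrt{n!}\,\omega(\varepsilon)^nM^{r+1}\le\sqrt{n!}\,\prod_{i=1}^n2\,\varepsilon_{\omega\circ\ell}(a_i)\,m(a_i)^{r+1}.
$$
By multilinearity, \eqref{moderate} holds for $p=p_{\ell,r}$ and $q=2p_{\omega\circ\ell,r+1}$. So the Hausdorff completion $A$ of $\R[G]$ with respect to these seminorms is moderate.

The linear extension of $\ell$ to $\R[G]$ has absolute value at most $\varepsilon_\ell(a)$ on each atom $a$. Consequently,
\begin{equation}\label{two:sided}
\ell(g)\le p_{\ell,0}(g-1)\ \text{ for }g\in G,\qquad p_{\ell,r}(g-1)\le2^r\ell(g)\ \text{ for }g\in T_1,
\end{equation}
where the second inequality is immediate from the definition. Hence the homomorphism $G\to A^\times$ is a topological embedding.

Suppose that $G$ is metrizable. Choose one $\ell\in\mathcal N$ defining its topology, and repeat the construction with $\{\omega^{\circ k}\circ\ell:k\in\N\}$ in place of $\mathcal N$. Then $A$ is a Fr\'echet algebra, and it is separable if $G$ is. By \eqref{translate}, $p_{\ell,0}(bxc)\le w(c)p_{\ell,0}(x)$ for $x\in A$ and $b,c\in G$. Since $G$ spans a dense subspace, the kernel $N$ of $p_{\ell,0}$ is a closed ideal of $A$. The algebra $A/N$ is moderate by Lemma \ref{permanence}, and $p_{\ell,0}$ induces a continuous norm on it. By \eqref{two:sided}, $G$ embeds in $(A/N)^\times$.
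\end{proof}

\section{A smooth contraction of the group of units}\label{sec:contraction}

This section adapts the Eilenberg swindle, in the form familiar from Kuiper's theorem \cite{Kuiper} and from Wagoner's infinite sum rings \cite{Wagoner}. Smooth homotopies of algebras of smoothing operators are a standard tool of $K$-theory; see \cite{Cuntz}. We need a version given by explicit formulas, since our groups of units are not open.

A {\em diffeotopy\/} of a topological algebra $D$ is a continuous homomorphism $\alpha:D\to C^\infty(I,D)$. We regard it as a path of endomorphisms $\alpha_t$ of $D$. Two such paths with matching endpoints can be concatenated, after a reparametrization that makes them constant near the endpoints.

\begin{lemma}\label{swindle}
There is a nuclear Fr\'echet algebra $D$, with a continuous norm and with a topology given by submultiplicative seminorms, which has a non-zero idempotent $e$, a continuous endomorphism $\theta$, and diffeotopies $\alpha,\beta,\delta$ such that
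\begin{equation}\label{relations}
\alpha_1=\beta_1=\delta_1=\id,\qquad\alpha_0(D)\beta_0(D)=0,\qquad\delta_0\theta=\alpha_0+\beta_0\theta .
\end{equation}
\end{lemma}

\begin{proof}
For $i=0,1$, let $u_i$ be the isometry of $\ell^2(\N)$ induced by $j\mapsto2j+i$, and let $v_i$ be its adjoint. Then $v_iu_i=1$ and $v_0u_1=v_1u_0=0$. The ranges of the isometries $u_1^ku_0$, $k\in\N$, form an orthogonal decomposition of $\ell^2(\N)$. So the strongly convergent sum $\theta(a)=\sum_ku_1^ku_0\,a\,v_0v_1^k$ defines an isometric unital endomorphism of the algebra of bounded operators, and
\begin{equation}\label{theta}
\theta(a)=u_0av_0+u_1\theta(a)v_1 .
\end{equation}

Consider words $W$ in the letters $(k,a)$, where $k\in\N$ and $a\in\{u_0,u_1,v_0,v_1\}$. Give the letter $(k,a)$ length $k+1$, and let $|W|$ be the total length of $W$. There are at most $5^n$ words of length $n$. Hence the formal series $\sum c_WW$ with $\sum|c_W|R^{|W|}<\infty$ for all $R\ge1$ form a nuclear Fr\'echet algebra, whose defining norms are submultiplicative. The substitution $(k,a)\mapsto(k+1,a)$ at most doubles lengths, so it is a continuous endomorphism. The substitution $(k,a)\mapsto\theta^k(a)$ is a continuous homomorphism into the bounded operators, which intertwines that endomorphism with $\theta$. Let $C$ be its image, with the quotient topology. Then $C$ is a unital nuclear Fr\'echet algebra with submultiplicative seminorms. It contains $u_i$ and $v_i$, the operator norm is continuous on it, and $\theta$ restricts to a continuous endomorphism of it.

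Let $D$ consist of the smooth maps $f:\R^2\to C$ that vanish outside $I^2$, with the product
$$
(fg)(x,z)=\int_0^1f(x,y)g(y,z)\,dy .
$$
This is a nuclear Fr\'echet space with a continuous norm. If $\nu$ is a submultiplicative seminorm on $C$, then $\max_{i,j\le m}\sup\nu(\partial_x^i\partial_y^jf)$ is submultiplicative on $D$. We take $e(x,y)=\varphi(x)\varphi(y)1$, where $\varphi$ is a smooth real function supported in $I$ with $\int\varphi^2=1$. The endomorphism $\theta$, and left and right multiplication by elements of $C$, act on $D$ pointwise.

The formula
$$
J\bigl((f_{ij})_{i,j=0,1}\bigr)(x,y)=2\sum_{i,j}f_{ij}(2x-i,2y-j)
$$
defines a continuous homomorphism $J:M_2(D)\to D$. Put $\kappa(f)=J(\mathrm{diag}(0,f))$. We claim that if $u,v\in C$ and $vu=1$, then a diffeotopy joins the endomorphism $f\mapsto\kappa(ufv)$ to the identity. Indeed, the maps
$$
f\mapsto J\left(\begin{pmatrix}\sin\tau\\ u\cos\tau\end{pmatrix}f\begin{pmatrix}\sin\tau& v\cos\tau\end{pmatrix}\right),\qquad0\le\tau\le\pi/2,
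$$
are endomorphisms, because the row times the column equals $1$. They lead from $\kappa(ufv)$ to $J(\mathrm{diag}(f,0))=2f(2x,2y)$. The endomorphisms $f\mapsto\lambda^{-1}f(x/\lambda,y/\lambda)$, $1/2\le\lambda\le1$, lead from there to $f$. Both families define continuous linear maps $D\to C^\infty(I,D)$, which proves the claim.

Let $\alpha$, $\beta$ and $\delta$ be the diffeotopies obtained for $(u,v)=(u_0,v_0)$, $(u_1,v_1)$ and $(1,1)$, respectively. Then \eqref{relations} follows from $v_0u_1=0$ and \eqref{theta}.
\end{proof}

\begin{proposition}\label{contraction}
Let $A$ be a moderate algebra, $B=D\ctens A$ and $P=C^\infty(I,B)$. There is a smooth map $\sigma:B\times B\to P$ such that $\sigma(0,0)=0$ and
$$
\gamma_{\sigma(g-1,\,g^{-1}-1)}(1)=g\quad\text{for all }g\in\Gamma(B).
$$
\end{proposition}

\begin{proof}
The algebra $B$ is moderate by Lemma \ref{permanence}. Tensoring with $\id_A$, and using the natural continuous map $C^\infty(I,D)\ctens A\to C^\infty(I,B)$, we obtain an endomorphism and three diffeotopies of $B$ that satisfy \eqref{relations}. We keep their names and extend them unitally to $B^+$. For $g,h\in1+B$, put
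$$
\gamma(t)=\alpha_t(g)\,\beta_t(\theta g)\,\delta_t(\theta h),\qquad\bar\gamma(t)=\delta_t(\theta g)\,\beta_t(\theta h)\,\alpha_t(h),\qquad\sigma(g-1,h-1)=\bar\gamma\gamma' .
$$
Then $\sigma$ is a continuous polynomial map into $P$, so it is smooth, and $\sigma(0,0)=0$.

Let $h=g^{-1}$. Then $\bar\gamma=\gamma^{-1}$, so $\gamma'=\gamma\,\sigma(g-1,h-1)$. By \eqref{relations}, $\gamma(1)=g$ and $\alpha_0(g)\beta_0(\theta g)=\delta_0(\theta g)$. The latter equality means that $\gamma(0)=1$. The uniqueness in Proposition \ref{evolution} finishes the proof.
\end{proof}

\section{Summable sequences and global charts}\label{sec:chart}

For a complete locally convex space $X$, let $s(X)$ be the space of sequences $x=(x_n)_{n\in\N}$ in $X$ such that
$$
p^{[k]}(x)=\sum_n(1+n)^kp(x_n)<\infty
$$
for all $k\in\N$ and all continuous seminorms $p$. These seminorms make $s(X)$ a complete locally convex space.

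\begin{lemma}\label{tails}
Let $f:X\to Y$ be a smooth map of complete locally convex spaces with $f(0)=0$. Then $s(f):(x_n)\mapsto(f(x_n))$ is a smooth map from $s(X)$ to $s(Y)$.
\end{lemma}

\begin{proof}
Fix a continuous seminorm $p$ on $Y$. By continuity of $df$ at $(0,0)$ and the mean value inequality, there is a continuous seminorm $q$ on $X$ such that $p(f(a)-f(b))\le q(a-b)$ whenever $q(a),q(b)<1$. Given $x\in s(X)$, choose a finite set $F\subseteq\N$ outside which $q(x_n)<1/2$. Then $p(f(x_n))\le q(x_n)$ for $n\notin F$, so $s(f)$ takes values in $s(Y)$. If $q^{[k]}(y-x)<1/2$, then
$$
p^{[k]}\bigl(s(f)(y)-s(f)(x)\bigr)\le\sum_{n\in F}(1+n)^kp\bigl(f(y_n)-f(x_n)\bigr)+q^{[k]}(y-x).
$$
Both the head and the tail term tend to $0$ as $y\to x$. Thus $s(f)$ is continuous.

The same applies to $df:X\times X\to Y$. For $t\ne0$, comparison of coordinates gives
$$
\frac{s(f)(x+th)-s(f)(x)}{t}=\int_0^1s(df)(x+\tau th,h)\,d\tau .
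$$
Letting $t\to0$, we see that $d(s(f))=s(df)$. Smoothness follows by induction.
\end{proof}

Proposition \ref{contraction} exhibits $\Gamma(B)$ as a direct factor of the space $P$. We now absorb this factor by shifting it along a sequence of copies of $P$. This is a non-linear form of Pe{\l}czy\'nski's decomposition method \cite{Pel}; for a topological absorption theorem, see Toru\'nczyk \cite{Tor}. Note that $\Gamma(B)$ itself is not assumed to be a manifold.

\begin{theorem}\label{chart}
Let $A$ be a moderate algebra, $B=D\ctens A$, $P=C^\infty(I,B)$ and $E=s(P)$. Then the topological group $L=\Gamma(B)\times(E,+)$ has the structure of a regular Lie group with a global chart $L\to E$.
\end{theorem}

\begin{proof}
Put $X=B\times B$, and identify $\Gamma(B)$ with a topological subspace of $X$ by means of $g\mapsto(g-1,g^{-1}-1)$. By Proposition \ref{evolution} and Corollary \ref{path:group}, $\ev(\xi)=\gamma_\xi(1)$ defines a homomorphism $(P,*)\to\Gamma(B)$ which is smooth as a map into $X$. By Proposition \ref{contraction}, $\ev(\sigma(x))=x$ for $x\in\Gamma(B)$.

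Define a smooth map $T:X\times X\times P\to P$ by
$$
T(x,y,\xi)=\sigma(y)*\sigma(x)^{-1}*\xi ,
$$
where the inverse is taken in $(P,*)$. Then $T(0,0,0)=0$, and
\begin{gather}
T(y,x,T(x,y,\xi))=\xi,\label{T1}\\
\ev(T(x,y,\xi))=y\quad\text{if }x=\ev(\xi)\text{ and }y\in\Gamma(B).\label{T2}
\end{gather}
Define $\Phi:E\to X\times E$ and $\Psi:X\times E\to E$ by
\begin{align*}
\Phi(\xi)&=\bigl(x_0,\ (T(x_n,x_{n+1},\xi_n))_{n\in\N}\bigr),&&\text{where }x_n=\ev(\xi_n),\\
\Psi(y,\eta)&=\bigl(T(y_{n+1},y_n,\eta_n)\bigr)_{n\in\N},&&\text{where }y_0=y\text{ and }y_{n+1}=\ev(\eta_n).
\end{align*}
Both are compositions of $s(\ev)$, $s(T)$ and continuous linear maps such as shifts. They are therefore smooth by Lemma \ref{tails}. Clearly $\Phi(E)\subseteq L$.

If $(y,\eta)=\Phi(\xi)$, then $y_n=x_n$ for all $n$ by \eqref{T2}, so $\Psi(y,\eta)=\xi$ by \eqref{T1}. Conversely, if $(y,\eta)\in L$ and $\xi=\Psi(y,\eta)$, then again $x_n=y_n$ by \eqref{T2}, so $\Phi(\xi)=(y,\eta)$ by \eqref{T1}. Hence $\Psi|_L:L\to E$ is a homeomorphism with inverse $\Phi$. We declare it to be a chart.

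Since $\Phi$ and $\Psi$ are smooth, {\em a map into $L$ is smooth if and only if it is smooth as a map into $X\times E$}. The operations of $\Gamma(B)$ are restrictions of the continuous polynomial maps
$$
\bigl((a,b),(a',b')\bigr)\mapsto(a+a'+aa',\ b+b'+b'b)\qquad\text{and}\qquad(a,b)\mapsto(b,a).
$$
It follows that $L$ is a Lie group.

It remains to prove regularity. The inclusion $L\to X\times E$ has a smooth left inverse, so its differential at the identity is injective. Differentiating $gg^{-1}=1$ shows that the values of this differential have the form $((b,-b),v)$. Thus the differential $\lambda:\mathfrak l\to B\times E$ of the map $(g,v)\mapsto(g-1,v)$ is a continuous linear injection. For a smooth curve $(g(t),v(t))$ in $L$, the map $\lambda$ sends the left logarithmic derivative to $(g^{-1}g',v')$.

Given $\zeta\in C^\infty(I,\mathfrak l)$, write $\lambda\circ\zeta=(\xi,u)$ and put $c(t)=\bigl(\gamma_\xi(t),\int_0^tu\bigr)$. By Proposition \ref{evolution} and the criterion above, $c$ is a smooth curve in $L$ starting at the identity, and $c(1)$ depends smoothly on $\zeta$. Since $\lambda$ is injective, the left logarithmic derivative of $c$ is $\zeta$.
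\end{proof}

\begin{corollary}\label{units}
For every unital moderate algebra $A$, there are a regular Lie group $L$ with a global chart $L\to E$, an embedding of topological groups $\iota:A^\times\to L$, and a smooth map $\rho:L\to A$ such that $\rho(\iota(g))=g$ for all $g\in A^\times$. If $A$ is a Fr\'echet space, then so is $E$, and each of the following properties then passes from $A$ to $E$: separability, nuclearity, existence of a continuous norm.
\end{corollary}

\begin{proof}
Take $L$ from Theorem \ref{chart} and a functional $\chi\in D'$ with $\chi(e)=1$. Put
$$
\iota(g)=\bigl(1+e\otimes(g-1_A),\,0\bigr),\qquad\rho(h,v)=1_A+(\chi\otimes\id)(h-1).
$$
As $e^2=e$, the map $\iota$ is a continuous homomorphism. The map $\rho$ is smooth, and $\rho(\iota(g)^{\pm1})=g^{\pm1}$. So $\iota$ is an embedding.

We have $E\cong s(\R)\ctens C^\infty(I)\ctens D\ctens A$, and the first three factors are nuclear Fr\'echet spaces. This gives all remaining assertions except the one about norms. Since $D$ is nuclear, $B$ is also the completed injective tensor product, so its elements are separately weak$^*$ continuous bilinear forms on $D'\times A'$. The functionals bounded with respect to a given continuous norm are weak$^*$ dense in the dual space. Hence the injective tensor product of continuous norms on $D$ and $A$ is a norm $p$ on $B$. Then $\sum_n\sup_tp(\xi_n(t))$ is a continuous norm on $E$.
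\end{proof}

\section{Subgroups of regular Lie groups}\label{sec:applications}

Combining Theorem \ref{group:algebra} with Corollary \ref{units}, we obtain our main result.

\begin{theorem}\label{main}
Every $\sigma$-thin topological group $G$ is a topological subgroup of a regular Lie group with a global chart. If $G$ is metrizable, then the model space can be chosen to be a Fr\'echet space with a continuous norm, and separable if $G$ is separable.
\end{theorem}

\begin{corollary}\label{classes}
Each of the following groups is a topological subgroup of a regular Lie group with a global chart:
\begin{itemize}
\item[(i)] every $\sigma$-compact locally compact group;
\item[(ii)] every SIN group, and in particular every abelian topological group;
\item[(iii)] every subgroup of a product of Banach--Lie groups, and in particular every pro-Lie group.
\end{itemize}
\end{corollary}

\begin{proof}
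Apply Theorem \ref{main} and Example \ref{thin:examples}. For (iii), note that a product of global charts is a global chart, and that smoothness and regularity can be checked in each factor.
\end{proof}

Products of global charts were used in this way by Hofmann and Neeb \cite{HN}, who determined which pro-Lie groups are themselves Lie groups.

Locally compact groups and Polish groups are complete in the two-sided uniformity, so they are closed in every topological group containing them. This gives the following consequence of Theorem \ref{main}.

\begin{corollary}\label{closed}
Every second countable locally compact group, and every abelian Polish group, is a closed subgroup of a regular Lie group diffeomorphic to a separable Fr\'echet space with a continuous norm.
\end{corollary}

Examples include the $p$-adic integers $\Z_p$, the group $SL_2(\Q_p)$, the automorphism groups of locally finite trees, and the additive groups of the spaces $L^r(I)$ for $0\le r<1$. For compact metrizable groups, a single Lie group with a nuclear model space suffices.

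\begin{theorem}\label{nuclear}
There is a regular Lie group $L$, diffeomorphic to a nuclear Fr\'echet space with a continuous norm, such that:
\begin{itemize}
\item[(i)] every compact metrizable group is a topological subgroup of $L$;
\item[(ii)] every neighbourhood of $1$ in $L$ contains a subgroup topologically isomorphic to $(\Z/2\Z)^\N$;
\item[(iii)] some continuous homomorphism $\R\to L$ is nowhere differentiable.
\end{itemize}
In particular, all three items of Problem \ref{problem} have negative answers.
\end{theorem}

\begin{proof}
Apply Corollary \ref{units} to the algebra of Proposition \ref{compact:algebra}. By the Peter--Weyl theorem, every compact metrizable group embeds in $K=\prod_nO(n)$, which gives (i). Every neighbourhood of $1$ in $K$ contains $\prod_{n>N}\{\pm1\}$ for some $N$, which gives (ii). Let $c$ be the homomorphism from Proposition \ref{compact:algebra}(ii). If $\iota\circ c$ were differentiable somewhere, it would be differentiable at $0$, and so would be $c=\rho\circ\iota\circ c$. This proves (iii).
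\end{proof}

\begin{remark}
By item (ii), the group $L$ has an abelian subgroup with an infinite absolutely Cauchy summable set. The additive group of its Lie algebra has no such set and no subspace isomorphic to $\R^\N$, because it has a continuous norm. So the characterization in \cite[Theorem 11.1]{DSS} does not extend from vector spaces to regular Lie groups and their Lie algebras.
\end{remark}

\begin{remark}
Milnor asked whether continuous homomorphisms of Lie groups are smooth; see \cite{Milnor,Neeb}. Gl\"ockner \cite{GlHolder} proved this for H\"older continuous homomorphisms into Lie groups with complete model spaces. Item (iii) shows that continuity alone is not enough, even when the domain is $\R$ and the target is regular.
\end{remark}

\begin{remark}\label{Sinfty}
Corollary \ref{closed} does not extend to all Polish groups. Let $L$ be a Lie group whose model space has a continuous norm $p$, and work in a chart in which $1$ corresponds to $0$. By the mean value inequality, there are a neighbourhood $U$ of $1$ and a continuous seminorm $q$ such that $p(gxg^{-1})\le q(x)$ for $g,x\in U$. A continuous homomorphism $f$ from the symmetric group $S(\N)$ to $L$ maps the pointwise stabilizer of some set $\{0,\dots,n-1\}$ into $U$. Within this stabilizer, the transposition $\tau=(n\ \ n+1)$ is conjugate to all $(k\ \ k+1)$ with $k\ge n$, and these converge to the identity. Hence $p(f(\tau))=0$, and $f$ is not injective.
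\end{remark}

\begin{question}
Is $S(\N)$ a topological subgroup of a regular Lie group? Can $\sigma$-compactness be dropped from Corollary \ref{classes}(i)?
\end{question}

\section{Lie groups modelled on spaces with a dominating norm}\label{sec:DN}

A continuous norm $p$ on a Fr\'echet space is {\em dominating\/} if for every continuous seminorm $q$ there is a continuous seminorm $r$ with $q^2\le pr$. The existence of such a norm is Vogt's property (DN). Banach spaces have it, and so do the spaces of smooth sections of vector bundles over compact manifolds. A nuclear Fr\'echet space has it exactly when it is isomorphic to a subspace of $s(\R)$; see \cite[Chapter 31]{MV}.

Our last theorem shows that the norm in Theorem \ref{nuclear} cannot be made dominating. Item (i) adapts the usual squaring argument for Banach--Lie groups. In item (ii), the passage from a H\"older estimate to smoothness follows \cite{GlHolder}.

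\begin{theorem}\label{DN}
Let $L$ be a Lie group modelled on a Fr\'echet space with a dominating norm. Then:
\begin{itemize}
\item[(i)] $L$ is NSS, so its locally compact subgroups are finite-dimensional Lie groups;
\item[(ii)] every continuous homomorphism $c:\R\to L$ is smooth.
\end{itemize}
\end{theorem}

\begin{proof}
We work in a chart in which $1$ corresponds to $0$. Near $0$, the difference $xy-x-y$ is a double integral of the mixed second derivative of the multiplication. So for every continuous seminorm $q$ there is a continuous seminorm $q'$ such that
\begin{equation}\label{taylor}
q(xy-x-y)\le q'(x)q'(y)\quad\text{whenever }q'(x),q'(y)\le1 .
\end{equation}

(i) Let $p$ be a dominating norm. Take $p'$ as in \eqref{taylor}, and $r$ with $(p')^2\le pr$. Then $p(x^2)\ge(2-r(x))p(x)$ for $x$ near $0$. Hence there is a neighbourhood $U$ of $0$ on which
\begin{equation}\label{doubling}
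p(x)\le1\qquad\text{and}\qquad p(x^2)\ge2^{8/9}p(x).
\end{equation}
Repeated squaring shows that $U$ contains no non-trivial subgroup. The assertion about locally compact subgroups follows from \cite{MZ}.

(ii) Choose $t_0>0$ with $c([-t_0,t_0])\subseteq U$. If $2^k|t|\le t_0$, then $p(c(t))\le2^{-8k/9}$ by \eqref{doubling}. Thus $p(c(t))=O(|t|^{8/9})$ as $t\to0$. Using domination twice, we find for each continuous seminorm $q$ a continuous seminorm $\tilde r$ with $q\le p^{3/4}\tilde r^{1/4}$. Therefore $q(c(t))=O(|t|^{2/3})$ for every $q$, and \eqref{taylor} gives
$$
q\bigl(c(t+t')-c(t)-c(t')\bigr)=O\bigl((|t|+|t'|)^{4/3}\bigr)\quad\text{as }t,t'\to0 .
$$
It follows that $v(t)=\lim_k2^kc(2^{-k}t)$ exists for all $t\in\R$, that $v$ is additive, and that $q(v(t)-c(t))=O(|t|^{4/3})$ for every $q$. In particular, $v$ is continuous at $0$, hence linear, and $c'(0)=v(1)$. Since $c$ is a homomorphism, it is an integral curve of the left-invariant vector field with value $v(1)$ at the identity. This vector field is smooth, so $c$ is smooth.
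\end{proof}

\begin{question}
Suppose that every Lie group modelled on a Fr\'echet space $E$ is NSS. Must $E$ have a dominating norm?
\end{question}

\end{document}
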